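\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\asc}{\mathsf{asc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\rmin}{\mathsf{rmin}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sh}{\mathsf{S}}

\begin{document}

\title{A sieve on ascent sequences and Euler--Stirling statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Jin, Lin, Yan and Zhou determined the generating function of ascent sequences by length, ascents ($\asc$), repeated entries ($\rep$), zeros ($\zero$) and maximal entries ($\mx$). We use inclusion--exclusion to cut an ascent sequence into increasing blocks, and then merge the first two blocks. This gives:
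\begin{itemize}
\item a short proof of their formula, with no auxiliary statistic, no division into cases and no kernel method;
\item elementary proofs of two symmetries due to Jin and Schlosser, one exchanging $(\asc,\zero)$ with $(\rep,\mx)$ and the other exchanging $\mx$ with the number of right-to-left minima.
\end{itemize}
We also give a short proof that $(\rep,\mx)$ has the same distribution on ascent sequences as on $({\bf2-1})$-avoiding inversion sequences.
\end{abstract}

\keywords{ascent sequences, Euler--Stirling statistics, inclusion--exclusion, Fishburn numbers}

\maketitle

\section{Introduction}

Since the work of Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{bcdk}, ascent sequences have been a standard code for the objects counted by the Fishburn numbers, among them $({\bf2+2})$-free posets and Stoimenow matchings. Their refined enumeration has been pursued in~\cite{dp,je,kr,lev,yan}. Fu, Jin, Lin, Yan and Zhou~\cite{fjlyz} unified several of these results in one formula for four statistics. Our main purpose is to give a short and self-contained proof of that formula.

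We begin with the definitions. Write $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. An \emph{inversion sequence} of length $n$ is a sequence $s=(s_1,\ldots,s_n)\in\N^n$ with $s_i<i$ for all $i$. Its statistics are
\begin{align*}
\asc(s)&:=|\{i\in[n-1]:s_i<s_{i+1}\}|, & \rep(s)&:=n-|\{s_1,\ldots,s_n\}|,\\
\zero(s)&:=|\{i\in[n]:s_i=0\}|, & \mx(s)&:=|\{i\in[n]:s_i=i-1\}|,\\
\rmin(s)&:=|\{i\in[n]:s_i<s_j\text{ for all }j>i\}|.
\end{align*}
In the terminology of~\cite{fjlyz}, the first two are \emph{Eulerian} and the other three are \emph{Stirling} statistics. We call $s$ an \emph{ascent sequence} if $s_i\le\asc(s_1,\ldots,s_{i-1})+1$ for $2\le i\le n$. Let $\A_n$ be the set of ascent sequences of length $n$, and put
$$
G(t;x,q,u,z):=\sum_{n\ge1}t^n\sum_{s\in\A_n}x^{\rep(s)}q^{\mx(s)}u^{\asc(s)}z^{\zero(s)}.
$$

\begin{theorem}[{\cite[Theorem 2]{fjlyz}}]\label{T:gen}
With $r=t(x+u-xu)$, we have
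\begin{align*}
G(t;x,q,u,z)&=\sum_{m\ge0}\frac{zqrx^m(1-qr)(1-r)^m(x+u-xu)}
{[x(1-u)+u(1-qr)(1-r)^m][x+u(1-x)(1-qr)(1-r)^m]}\\
&\qquad\times\prod_{i=0}^{m-1}\frac{1+(zr-1)(1-qr)(1-r)^i}{x+u(1-x)(1-qr)(1-r)^i}.
\end{align*}
\end{theorem}

The proof in~\cite{fjlyz} tracks a fifth statistic, the entry after the last maximal one, and treats four classes of ascent sequences by separate bijections. The resulting equation contains the unknown series at four different arguments. An elimination and the kernel method reduce it to a first-order recurrence in $q$. Jin and Schlosser~\cite{js} extended this method to include $\rmin$, and we know of no proof along other lines. We obtain the first-order recurrence directly, from one sieve, one bijection and the binomial theorem. The parameter $r$ appears at the outset, as a weight in the sieve.

\begin{remark}
The recurrence~\eqref{E:rec} below and its iteration are those of~\cite{fjlyz}; what is new is the derivation of the recurrence. The closest model for our argument is Jel\'inek's enumeration of Fishburn matrices~\cite{je}, which builds on~\cite{hmt} and obtains a substitution from the last two columns of a matrix. It does not track $\rep$. Other Fishburn structures have been sieved in~\cite{es,han,lev}. Writing a non-ascent as an arbitrary step minus an ascent is classical~\cite[Section 2.2]{ec1}, and our relabelling of entries resembles the maps $\beta$ and $\gamma$ of~\cite[Section 3]{fjlyz}.
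\end{remark}

Recurrences of this kind also explain the known symmetries.

\begin{theorem}[\cite{js}]\label{T:sym}
For $n\ge1$, the following tuples are equidistributed on $\A_n$:
\begin{itemize}
\item[(i)] $(\asc,\rep,\zero,\mx)$ and $(\rep,\asc,\mx,\zero)$;
\item[(ii)] $(\asc,\rep,\zero,\mx,\rmin)$ and $(\asc,\rep,\zero,\rmin,\mx)$.
\end{itemize}
Hence so are $(\asc,\rep,\zero,\mx)$ and $(\rep,\asc,\rmin,\zero)$.
\end{theorem}

Part (i) was conjectured in~\cite{fjlyz}, and the last assertion is the equidistribution in~\cite[Theorem 4]{fjlyz}. The proofs in~\cite{js} use a recursive bijection and a transformation of ${}_4\phi_3$ series. Ours use the fact that certain pairs of operators commute.

An inversion sequence is \emph{$({\bf2-1})$-avoiding} if $s_i\ne s_j+1$ whenever $i<j$. Let $\T_n$ be the set of such sequences of length $n$. The same operators give the remaining main result of~\cite{fjlyz}, which settled a conjecture of Levande~\cite{lev}.

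\begin{theorem}[{\cite[Theorem 6]{fjlyz}}]\label{T:lev}
The distribution of $(\rep,\mx)$ on $\T_n$ equals that of $(\rep,\mx)$ on $\A_n$, and hence that of $(\asc,\zero)$ on $\A_n$.
\end{theorem}

\begin{remark}
We prove Theorems~\ref{T:sym} and~\ref{T:lev} by generating functions. We do not recover the explicit bijections of~\cite{fjlyz,js}, or their refinements by auxiliary statistics.
\end{remark}

Section~\ref{S:sieve} contains the entire proof of Theorem~\ref{T:gen}. Theorems~\ref{T:sym} and~\ref{T:lev} are proved in Sections~\ref{S:sym} and~\ref{S:lev}.

\section{A sieve on ascent sequences}\label{S:sieve}

Throughout, we write
$$
d:=x+u-xu,\qquad r:=td,\qquad \bar q:=1-qr,\qquad q':=q+\bar q.
$$
A sequence $s\in\N^n$ is an ascent sequence if and only if
\begin{equation}\label{E:def}
s_i\le\asc(s_1,\ldots,s_i)\qquad\text{for all }i\in[n].
\end{equation}
Indeed, if $s_{i-1}<s_i$ this is the defining inequality, and otherwise both inequalities follow by induction from $s_i\le s_{i-1}$. By~\eqref{E:def}, $\mx(s)$ is the length of the initial strictly increasing run of $s$.

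\begin{definition}
A \emph{marked sequence} is a sequence $c\in\N^n$, $n\ge1$, with a bullet $\bullet$, a circle $\circ$ or a bar $\mid$ in each of its $n-1$ gaps, such that
\begin{itemize}
\item[(a)] every gap holding a bullet or a circle is an ascent;
\item[(b)] every entry is at most the number of bullets to its left.
\end{itemize}
Its weight is
$$
\wt(c):=t^n\,q^{\mx(c)}\,z^{\zero(c)}\,u^{\#\text{bullets}}\,(-d)^{\#\text{circles}}\,x^{\#\text{bars}}.
$$
The bars cut $c$ into strictly increasing \emph{blocks}.
\end{definition}

By~\eqref{E:def}, the entries of a marked sequence $c$ form an ascent sequence. If $\mx(c)=p$, then (b) forces the first $p-1$ marks to be bullets, and (a) forces the next mark, if any, to be a bar. So the first block of $c$ is the \emph{staircase} $0\bullet1\bullet\cdots\bullet(p-1)$ of length $\mx(c)$.

\begin{lemma}\label{L:sieve}
We have $G(t;x,q,u,z)=\sum_c\wt(c)$, summed over all marked sequences.
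\end{lemma}

\begin{proof}
Let $s\in\A_n$ have $k$ ascents, and let $U$ be the set of elements of $[k]$ that do not occur in $s$. Then $\rep(s)=n-1-k+|U|$. Since $u+(x-d)=ux$,
\begin{equation}\label{E:expand}
u^{\asc(s)}x^{\rep(s)}=\sum_{B\subseteq U}x^{n-1-k}\,u^{k-|B|}\,(x-d)^{|B|}.
\end{equation}
Given $(s,B)$, number the ascents $1,\ldots,k$ from the left and put a bullet in each ascent whose number is not in $B$. Then apply the increasing bijection $\N\setminus B\to\N$ to the entries. It maps $\{0,\ldots,j\}\setminus B$ onto $\{0,\ldots,|[j]\setminus B|\}$. Taking $j=\asc(s_1,\ldots,s_i)$, we see that~\eqref{E:def} is equivalent to (b) for the new sequence. The construction can be undone, because $B$ lists the ascents without a bullet. Hence the pairs $(s,B)$ correspond bijectively to the sequences that have bullets in some of their ascents and satisfy (b). The zeros and the relative order of the entries are preserved, and therefore so is $\mx$.

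The summand in~\eqref{E:expand} has a factor $u$ for each bullet, $x$ for each non-ascent, and $x-d$ for each ascent without a bullet. Now fill the empty gaps with bars and circles in all ways allowed by (a). A non-ascent must take a bar, and an ascent takes a bar or a circle. This produces exactly the factors $x$ and $x-d$.
\end{proof}

\begin{example}
For $s=(0,1,0,1,3,0)$ we have $U=\{2\}$, and the marked sequences obtained are
$$
0\bullet1\mid0\bullet1\bullet3\mid0,\qquad
0\bullet1\mid0\circ1\bullet2\mid0,\qquad
0\bullet1\mid0\mid1\bullet2\mid0.
$$
Their marks contribute $u^2x^2(u-d+x)=u^3x^3=u^{\asc(s)}x^{\rep(s)}$.
\end{example}

Now let $c$ have at least two blocks. Let $S$ be the set of entries of its second block, and let $\omega$ be the word formed by the marks inside that block. If $\omega$ has $j$ bullets, replace the first two blocks and the bar between them by the staircase of length $\mx(c)+j$. Call the result $\tilde c$. For instance, $c=0\bullet1\mid0\circ1\bullet2\mid0$ gives $\tilde c=0\bullet1\bullet2\mid0$, $S=\{0,1,2\}$ and $\omega=\circ\bullet$.

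\begin{lemma}\label{L:merge}
The map $c\mapsto(\tilde c,S,\omega)$ is a bijection from the marked sequences with at least two blocks to the triples in which $\tilde c$ is any marked sequence,
$$
\emptyset\ne S\subseteq\{0,\ldots,\mx(\tilde c)-1\}\qquad\text{and}\qquad\omega\in\{\bullet,\circ\}^{|S|-1}.
$$
Let $\chi$ be $1$ if $0\in S$ and $0$ otherwise. For fixed $\tilde c$ and $S$,
\begin{equation}\label{E:weight}
\sum_\omega\wt(c)=\frac{xtq}{\bar q}\,z^{\chi}\Bigl(\frac{\bar q}{q}\Bigr)^{|S|}\wt(\tilde c).
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\mx(c)+j$. The removed part and the new staircase both have $\ell-1$ bullets, so condition (b) is unchanged for the later blocks. Along the second block of $c$, each step raises the entry by at least one and the bound in (b) by at most one. So (b) holds on this block if and only if it holds for its last entry, that is, if and only if $S\subseteq\{0,\ldots,\ell-1\}$. Conversely, for any triple with $\mx(\tilde c)=\ell$ we have $j\le|S|-1\le\ell-1$. Thus $\ell-j\ge1$, and we recover $c$ by starting with the staircase of length $\ell-j$.

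Compared with $\tilde c$, the sequence $c$ has $|S|-j$ more entries, $j$ fewer maximal entries, $\chi$ more zeros, $|S|-1-j$ more circles and one more bar. Hence
$$
\wt(c)=xt\,z^{\chi}\,q^{-j}(-r)^{|S|-1-j}\,\wt(\tilde c).
$$
Summing over $\omega$ gives $xt\,z^\chi(q^{-1}-r)^{|S|-1}\wt(\tilde c)$, which is~\eqref{E:weight}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:gen}}]
Write $G(t;x,q,u,z)=qH(q)$. The marked sequences with one block are the staircases, of total weight $qzt/(1-qtu)$. For the others, we sum~\eqref{E:weight} over all nonempty $S$. This replaces the factor $q^\ell$ of $\wt(\tilde c)$ by
\begin{equation}\label{E:subst}
\frac{xtq}{\bar q}\bigl[(q+z\bar q)(q+\bar q)^{\ell-1}-q^\ell\bigr].
\end{equation}
By Lemmas~\ref{L:sieve} and~\ref{L:merge}, therefore,
$$
qH(q)=\frac{qzt}{1-qtu}+\frac{xtq}{\bar q}\bigl[(q+z\bar q)H(q')-qH(q)\bigr],
$$
or equivalently
\begin{equation}\label{E:rec}
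(\bar q+xtq)H(q)-xt(q+z\bar q)H(q')=\frac{zt\bar q}{1-qtu}.
\end{equation}

Let $q_0=q$ and $q_{m+1}=q_m'$. Since $1-q'r=(1-qr)(1-r)$, we have
$$
a_m:=1-q_mr=(1-qr)(1-r)^m.
$$
Substitute $q_m$ for $q$ in~\eqref{E:rec}, multiply by $d$, and use $dtq_m=1-a_m$. This gives
$$
H(q_m)=\frac{zrd\,a_m}{[x(1-u)+ua_m][x+u(1-x)a_m]}
+\frac{x[1+(zr-1)a_m]}{x+u(1-x)a_m}\,H(q_{m+1}).
$$
Each bracket in a denominator is congruent to $d$ modulo $t$, and $1+(zr-1)a_m$ is divisible by $t$. Iteration from $m=0$ therefore converges in $\mathbb{Q}(x,u)[q,z][[t]]$. Multiplying the result by $q$ gives the stated formula.
\end{proof}

\section{Symmetries from commuting operators}\label{S:sym}

In this section we prove Theorem~\ref{T:sym}. We work in $\Lambda:=\mathbb{Q}(x,u)[q,z,v,w][[t]]$, and write $\Sh_q$ for the substitution $q\mapsto q'$. The next lemma is a form of the usual compatibility condition for two linear difference equations.

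\begin{lemma}\label{L:comm}
Let $y\in\{z,v,w\}$, and let $\Sh_y$ substitute for $y$ an element of $\Lambda$ that is free of $q$. Consider the operators
$$
L=\alpha+t\beta\phi\,\Sh_q\qquad\text{and}\qquad L^*=\alpha^*+t\beta^*\phi\,\Sh_y
$$
with coefficients in $\Lambda$. Assume that $\alpha,\beta$ are free of $y$, that $\alpha^*,\beta^*$ are free of $q$, that $\alpha\equiv\alpha^*\equiv1\pmod t$, and that $\Sh_q\phi=\Sh_y\phi$.
\begin{itemize}
\item[(1)] If $L^*g=Lg^*$, then $Lf=g$ holds if and only if $L^*f=g^*$.
\item[(2)] Suppose that $L^*=\tau L\tau$ for an involution $\tau$ that permutes the variables. If $Lf=g$ and $\tau$ fixes $L^*g$, then $\tau$ fixes $f$.
\end{itemize}
\end{lemma}

\begin{proof}
By the assumptions, each of the two terms of $L$ commutes with each of the two terms of $L^*$. Both operators preserve the lowest term in $t$, so they are injective. Now (1) follows from $L(L^*f-g^*)=L^*(Lf-g)$. In (2) we have $L^*g=\tau L^*g=L\tau g$, so $L^*f=\tau g$ by (1). Hence $L\tau f=g=Lf$, and $\tau f=f$.
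\end{proof}

For $y\in\{z,v\}$, put $\bar y:=1-yr$, and let $\Sh_y$ be the substitution $y\mapsto y':=y+\bar y$. Define
$$
P_y:=q+y\bar q=y+q\bar y.
$$
We have $1-rP_y=\bar q\bar y$, and both $\Sh_q$ and $\Sh_y$ multiply $\bar q\bar y$ by $1-r$. Hence $\Sh_qP_y=\Sh_yP_y$. For the rest of this section, let
$$
L:=\bar q+xtq-xtP_z\,\Sh_q .
$$

\begin{proof}[{\bf Proof of Theorem~\ref{T:sym}(i)}]
By~\eqref{E:rec}, the series $f=G/(qz)$ satisfies $Lf=g$ with $g=t\bar q/(1-qtu)$. Let $\tau$ exchange $(x,q)$ with $(u,z)$; it fixes $r$. Then $L^*:=\tau L\tau=\bar z+utz-utP_z\Sh_z$. Since $g$ is free of $z$,
$$
L^*g=\bigl(\bar z+utz-ut(z+q\bar z)\bigr)g=t\bar q\bar z .
$$
This is fixed by $\tau$. By Lemma~\ref{L:comm}(2) with $\phi=P_z$, so is $f$.
\end{proof}

For part (ii), multiply all weights by $v^{\rmin}$. Lemma~\ref{L:sieve} remains true, because its proof preserves relative order. Let $E(q,z,v)$ be the total weight of the marked sequences with at least two zeros, and set
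$$
F(q,v):=1+uE(q,1,v),\qquad\Delta:=1-tuP_v .
$$

A marked sequence with only one zero is either $0$, or $0\,\bullet$ followed by a marked sequence with all entries raised by $1$. Repeating this observation, we can write it uniquely as
\begin{equation}\label{E:one}
0\bullet\cdots\bullet(k-1)\qquad\text{or}\qquad0\bullet\cdots\bullet(k-1)\bullet(e+k).
\end{equation}
Here $k\ge1$, the marked sequence $e$ has at least two zeros, and $e+k$ denotes $e$ with all entries raised by $k$. So the generating function of all five statistics is
\begin{equation}\label{E:all}
E(q,z,v)+\frac{qzvt}{1-qvtu}\,F(q,v),
\end{equation}
and it suffices to show that $E$ is symmetric in $q$ and $v$.

\begin{lemma}\label{L:E}
We have
\begin{equation}\label{E:E}
L\,\frac{E(q,z,v)}{qv}=\frac{xt^2z^2\,\bar q\,F(q',v)}{\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:merge} to a marked sequence $c$ with at least two zeros. Either $\tilde c$ has at least two zeros, or it has one zero and $0\in S$.

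In the first case, a zero occurs after the modified part, so $\rmin(c)=\rmin(\tilde c)$. By~\eqref{E:subst}, these $c$ contribute
$$
\frac{xtq}{\bar q}\Bigl[\frac{P_z}{q'}\,E(q',z,v)-E(q,z,v)\Bigr].
$$

In the second case, write $\tilde c$ as in~\eqref{E:one}. The first block of $c$ contains no right-to-left minimum, since $0\in S$. If $e$ is present, the least entry after the second block of $c$ is $k$. So the right-to-left minima of $c$ are the elements of $S$ below $k$, together with those coming from $e$. By~\eqref{E:weight}, apart from the factor $xtq/\bar q$, an entry of the first block of $\tilde c$ carries $\bar q$ if it lies in $S$ and $q$ otherwise. Summing over $S$, the entry $0$ contributes $tz^2v\bar q$, each of $1,\ldots,k-1$ contributes $tu(q+v\bar q)$, and the optional part contributes $F(q',v)$. The total over $k\ge1$ is $xt^2qvz^2F(q',v)/\Delta$.

Adding the two cases and multiplying by $\bar q/(qv)$ gives~\eqref{E:E}.
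\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:sym}(ii)}]
Let $\tau$ exchange $q$ and $v$. It fixes $\Delta$, and also $\Delta':=\Sh_q\Delta=\Sh_v\Delta$. Since $\Delta=1-vtu-qtu\bar v$, we have
\begin{equation}\label{E:Delta}
\frac{v(1-vtu)}{\Delta}=v+\frac{qvtu\,\bar v}{\Delta}.
\end{equation}

We first show that $F$ is symmetric. Set $z=1$ in~\eqref{E:E}, multiply by $uqv$, and use $\Delta+tuv\bar q=1-qtu$. We obtain $MF=\bar q$, where
$$
M:=\bar q+xtq-\frac{xtq(1-qtu)}{\Delta}\,\Sh_q .
$$
Put $M^*=\tau M\tau$. By~\eqref{E:Delta}, $M^*\bar q=\bar q\bar v\,(1-xt^2uqv/\Delta)$, which is fixed by $\tau$. Lemma~\ref{L:comm}(2) with $\phi=1/\Delta$ shows that $F$ is symmetric. In particular $M^*F=\bar v$, and applying $\Sh_q$ gives
\begin{equation}\label{E:Fv}
(\bar v+xtv)F(q',v)=\bar v+\frac{xtv(1-vtu)}{\Delta'}\,F(q',v').
\end{equation}

Now let $L^*=\tau L\tau=\bar v+xtv-xt(v+z\bar v)\Sh_v$. By~\eqref{E:Fv} and then~\eqref{E:Delta},
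\begin{align*}
L^*\,\frac{\bar q\,F(q',v)}{\Delta}
&=\frac{\bar q\bar v}{\Delta}+\frac{xt\bar q\,F(q',v')}{\Delta'}\Bigl(\frac{v(1-vtu)}{\Delta}-v-z\bar v\Bigr)\\
&=\bar q\bar v\Bigl[\frac1\Delta+\frac{xt\,F(q',v')}{\Delta'}\Bigl(\frac{qvtu}{\Delta}-z\Bigr)\Bigr].
\end{align*}
This is fixed by $\tau$. Lemma~\ref{L:comm}(2) with $\phi=1$, applied to~\eqref{E:E}, shows that $E$ is symmetric. Hence so is~\eqref{E:all}.
\end{proof}

\section{The enumeration of $({\bf2-1})$-avoiding inversion sequences}\label{S:lev}

It remains to prove Theorem~\ref{T:lev}. We set $u=1$, so that $r=t$ and $\bar q=1-qt$.

\begin{definition}
A \emph{partial sequence} of length $n\ge0$ is a word $s_1\cdots s_n$ with $s_i\in\{\star,0,\ldots,i-1\}$ that has no integer entries $s_i=s_j+1$ with $i<j$. Its weight is $t^nq^{\mx(s)}$, times $w$ for each star, times $x$ for each element of $\{0,\ldots,n-1\}$ that does not occur in $s$.
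\end{definition}

Let $W(w)$ be the total weight of all partial sequences. Then $W(0)=1+T(q)$, where
$$
T(q):=\sum_{n\ge1}t^n\sum_{s\in\T_n}x^{\rep(s)}q^{\mx(s)} .
$$
Put $\hat w:=(1+w)/(1-t)$ and $\phi:=(q+w)/\bar q$, and let $\Sh_w$ be the substitution $w\mapsto\hat w$.

\begin{lemma}\label{L:W}
We have $L^*W=(1+tw)/\bar q$, where $L^*:=1+tw-xtw-xt^2\hat w\phi\,\Sh_w$.
\end{lemma}

\begin{proof}
A nonempty partial sequence without zeros is a star followed by a partial sequence with all integers raised by $1$. So the partial sequences without zeros have total weight $V(w)=1+xtwW(w)$.

Given a partial sequence $s$, let $k$ be the least element of $\N$ that does not occur in it, and call the integers below $k$ \emph{small}. The first $k$ entries of $s$ are stars or small. Turn the small entries into stars, delete the first $k$ entries, and lower the remaining integers by $k$. We get a partial sequence $\tilde s$ without zeros, say with $h$ stars. It misses as many values as $s$ does.

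The small entries of $s$ are weakly increasing, because all of $0,\ldots,k-1$ occur. Encode the subword of stars and small entries by writing $\mathsf N$ for the first occurrence of a value and $\mathsf R$ for each later one. The \emph{code} is a word in $\mathsf N,\mathsf R,\star$ in which every $\mathsf R$ is preceded by some $\mathsf N$, and exactly $h$ letters differ from $\mathsf N$.

Conversely, every $\tilde s$ without zeros and every such code arise from a unique $s$. Indeed, the absence of $k$ separates the avoidance conditions on the small and the large entries. The bound on a small entry holds automatically, since all smaller values precede it. For the same reason, a small entry is maximal if and only if it belongs to the initial run of $\mathsf N$'s in the code. The other maximal entries correspond to those of $\tilde s$.

Thus $W$ is obtained from $V$ by replacing $w^h$ with the total weight of the codes. In a code, $\star$ weighs $w$, $\mathsf R$ weighs $1$, and $\mathsf N$ weighs $qt$ in the initial run and $t$ elsewhere. A code either consists of stars, or begins with $\mathsf N$, or begins with $i\ge1$ stars followed by $\mathsf N$. The total is therefore
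$$
w^h+\frac{qt}{\bar q}\,\hat w^h+\frac{t}{1-t}\sum_{i=1}^hw^i\hat w^{h-i}=\frac{w^h+t\phi\,\hat w^h}{1+tw},
$$
where we used $\hat w-w=(1+tw)/(1-t)$. Hence $(1+tw)W(w)=V(w)+t\phi V(\hat w)$. Substituting $V=1+xtwW$ and using $1+t\phi=(1+tw)/\bar q$ gives the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:lev}}]
Let $L:=\bar q+xtq-xt\bar q\phi\,\Sh_q$. Both $\Sh_q\phi$ and $\Sh_w\phi$ equal $(q'+w)/(\bar q(1-t))$, so Lemma~\ref{L:comm} applies to $L$ and $L^*$. Moreover,
$$
L\,\frac{1+tw}{\bar q}-L^*1
=xt\Bigl[\frac{q(1+tw)}{\bar q}+w-\phi\Bigl(\frac{1+tw}{1-t}-t\hat w\Bigr)\Bigr]=xt[\phi-\phi]=0 .
$$
By Lemmas~\ref{L:comm}(1) and~\ref{L:W}, it follows that $LW=1$. At $w=0$ this reads
$$
(\bar q+xtq)T(q)-xtq\,T(q')=qt .
$$
This equation determines $T$ order by order in $t$. Multiplying~\eqref{E:rec} by $q$ and setting $u=z=1$ shows that $G(t;x,q,1,1)$ satisfies it too. Hence $T(q)=G(t;x,q,1,1)$. The statement about $(\asc,\zero)$ follows from Theorem~\ref{T:sym}(i).
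\end{proof}

\end{document}
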